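# Global $L^p$ theory for the spatially homogeneous Boltzmann equation with cut-off soft potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the Cauchy problem in the large for the spatially homogeneous Boltzmann equation in $\mathbb R^3$ with kernel $|v-v_*|^\gamma b(\cos\theta)$, where $-2\le\gamma<0$ and $b$ is any integrable angular kernel. We prove (i) global existence and uniqueness for every nonnegative datum in $L^1\cap L^p$, $p>3/(3+\gamma)$. Under a moment condition we also obtain (ii) bounds which are uniform in time and (iii) algebraic decay of the rough part of the solution. The regularity of the gain operator is used to extract from a rough solution a component whose Fisher information obeys a linear differential inequality. Convergence to equilibrium follows as an application.

**Contents**

1. Introduction
2. Preliminary bounds on the collision operator
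3. Fisher information of the gain operator
4. Global propagation of $L^p$ bounds
5. Uniform bounds and decay of the rough part
6. Application to the trend to equilibrium

Appendix: the monotonicity inequality

## 1. Introduction

Can a bounded solution of the homogeneous Boltzmann equation with a cut-off soft potential blow up in finite time? We show that it cannot when the exponent of the kinetic singularity is at least $-2$. We first fix the setting.

The unknown $f(t,v)\ge0$, with $v\in\mathbb R^3$, solves

$$\partial_tf=Q(f,f),\qquad Q(g,f)=\int_{\mathbb R^3}\int_{\mathbb S^2}B\,(g'_*f'-g_*f)\,d\sigma\,dv_*. \tag{1.1}$$

Primes and stars denote evaluation at $v'$, $v_*$, $v'_*$, where

$$v'=\frac{v+v_*}2+\frac{|v-v_*|}2\sigma,\qquad v'_*=\frac{v+v_*}2-\frac{|v-v_*|}2\sigma .$$

Let $\theta$ be the angle between $\sigma$ and $v-v_*$. We take $B=\Phi(|v-v_*|)\,b(\cos\theta)$ and assume the following.

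- **Soft potential:**
$$\Phi(r)=r^\gamma,\qquad -2\le\gamma<0. \tag{1.2}$$
These exponents correspond to repulsive forces $r^{-q}$ with $7/3\le q<5$.

- **Grad's cut-off:**
$$b\ge0,\qquad \int_{\mathbb S^2}b\,d\sigma=1,\qquad b=0\ \text{ for }\theta>\pi/2. \tag{1.3}$$
Every nonzero integrable kernel reduces to this form by symmetrization and a change of time unit.

Thus $Q(g,f)=Q^+(g,f)-\nu_gf$, where $Q^+$ is the gain operator and $\nu_g=\Phi(|\cdot|)*g$ is the collision frequency.

**Remark.** If $f$ is a solution, so is $\mu^{3+\gamma}f(t,\mu v)$. This scaling preserves the Lebesgue norm with exponent
$$p_\gamma=\frac3{3+\gamma}.$$
Mass, energy and entropy all tend to zero as $\mu\to\infty$, so they are supercritical for every $\gamma<0$. For $p\le p_\gamma$, the collision frequency of a function in $L^1\cap L^p$ may be unbounded.

The relevant earlier results are the following.

- **Hard potentials.** For $\gamma>0$, well-posedness and uniform Lebesgue bounds are due to Carleman [8], Arkeryd [4], Gustafsson [16] and Mischler and Wennberg [20]. Mouhot and Villani [21] derived such bounds from the regularity of $Q^+$. They also split the solution into a smooth part and a decaying rough part.

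- **Mollified soft potentials.** When the singularity of $\Phi$ is removed, the collision frequency is bounded by the mass. Toscani and Villani [23] and Desvillettes and Mouhot [11] studied the large-time behavior in that case.

- **Weak solutions.** For singular $\Phi$, global weak solutions were built by Arkeryd [5], Goudon [14] and Villani [24], without uniqueness. Under moment conditions, Carlen, Carvalho and Lu [9] proved time-averaged convergence to equilibrium. They obtained convergence with a rate for cut-off kernels with $\gamma\ge-1$.

- **Local solutions.** Convolution inequalities [2, 16] give a unique local solution in $L^1\cap L^p$ for $p>p_\gamma$. The same exponent appears in the uniqueness theorem of Fournier and Guérin [13] for non-cut-off kernels. The effect of the kinetic singularity is among the open questions discussed in [25].

- **Fisher information.** Following the work of Guillen and Silvestre [15] on the Landau equation, Imbert, Silvestre and Villani [17] proved that $I(f)=\int|\nabla f|^2/f$ is nonincreasing for a class of kernels which includes ours. Without cut-off, solutions become smooth at once, and this leads to global results for rough data. A recent example, in critical spaces, is due to Dong, Guo and Ji [12].

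If $I(f_0)<\infty$, then [17] and Hardy's inequality bound the collision frequency under (1.2)–(1.3). We regard global existence in that case as a consequence of [17]. With cut-off, however, there is no smoothing. If $f_0$ is not of bounded variation, then $I(f(t))=\infty$ for all $t$. To our knowledge, global well-posedness was not known for any $\gamma<0$ for general bounded data, even with compact support.

Our results are as follows.

- Every nonnegative $f_0\in L^1\cap L^p$ with $p_\gamma<p\le\infty$ generates a **unique global solution** in that space. No smallness, moment or smoothness is assumed (Theorem 4.1).
- Under an explicit moment condition, the solution is the sum of a part with **uniformly bounded Fisher information** and a part which **decays algebraically** (Theorem 5.2). This gives Lebesgue bounds which are uniform in time (Theorems 5.2 and 5.3).
- If moreover $b$ is positive, the solution **converges to its Maxwellian** (Theorem 6.1).

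The range $-3<\gamma<-2$, where the Fisher information is itself supercritical, is not treated.

Our starting point is the idea of [21]. The smoothing property of $Q^+$, found by Lions [18] and developed in [7, 19, 26], transfers particles from a rough population $h$ to a regular population $g$. In [21] the regular part is controlled in Sobolev norms, which relies on an a priori bound for the collision frequency. Here that bound is the quantity to be proved. We therefore measure $g$ by its Fisher information and treat three kinds of collisions separately.

1. Collisions inside $g$ do not increase $I(g)$, by [17].
2. Collisions between $g$ and $h$ contribute a term which is *linear* in $I(g)$. For this to hold, a rough particle must remain in $h$ after a small deflection.
3. Collisions inside $h$ produce a nonnegative source of finite Fisher information, up to a small nonnegative remainder which is returned to $h$.

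The norm of $h$ is then bounded independently of $g$, and Gronwall's lemma closes the argument. Gain regularity and Fisher information were previously combined, for hard potentials and regular data, by Alonso, Bagland and Lods [1]. Applying a coercive functional only to the regular part of a solution is also reminiscent of Bourgain's high–low method [6].

Section 2 collects elementary bounds. Section 3 proves one functional inequality for each kind of collision. Solutions first appear in Section 4, which contains the main theorem. Sections 5 and 6 concern large times. The Appendix proves the inequality of [17] at the low regularity we need.

## 2. Preliminary bounds on the collision operator

We write $\|\cdot\|_q$ for the norm of $L^q(\mathbb R^3)$, and $\langle v\rangle=(1+|v|^2)^{1/2}$. We fix $p\in(p_\gamma,\infty]$, with conjugate exponent $p'$, and set

$$E=L^1\cap L^p,\quad \|k\|_E=\|k\|_1+\|k\|_p,\quad a=1+\frac{\gamma p'}3\in(0,1),\quad [k]=\|k\|_1^a\,\|k\|_p^{1-a}.$$

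For $g\ge0$ we define $I(g)=4\|\nabla\sqrt g\|_2^2$. This functional is convex, homogeneous of degree one, and lower semicontinuous on $L^1$.

We shall approximate $\Phi$ by $\Phi_n(r)=(n^{-2}+r^2)^{\gamma/2}$, for real $n\ge1$, and we put $\Phi_\infty(r)=r^\gamma$. These functions are nonincreasing and satisfy

$$\langle r\rangle^\gamma\le\Phi_n\le r^\gamma,\qquad r|\Phi_n'|\le2\Phi_n,\qquad |\Phi_n'|\le n\Phi_n. \tag{2.1}$$

In this section $\Phi$ is any one of them. Constants are independent of $n$ unless written $C_n$.

### 2.1. The collision frequency

**Lemma 2.1.** *For $k\in E$ and $0\le g\in L^1$,*

$$\|\nu_k\|_\infty+\|\nabla\nu_k\|_3\le C[k], \tag{2.2}$$

$$\|\nu_g\|_\infty\le\|g\|_1+I(g),\qquad \|g\|_3+\|\nabla g\|_{3/2}\le C\,I(g). \tag{2.3}$$

*Proof.* Cutting the convolution at distance $r$ gives $|\nu_k|\le r^\gamma\|k\|_1+Cr^{\gamma+3/p'}\|k\|_p$, and we optimize in $r$.

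Hölder's inequality gives $\|k\|_{p_\gamma}\le[k]$, so it remains to show $\|\nabla\nu_k\|_3\le C\|k\|_{p_\gamma}$. For $\gamma>-2$ this is the Hardy–Littlewood–Sobolev inequality, since $|\Phi'|\le2r^{\gamma-1}$. For $\gamma=-2$ we have $p_\gamma=3$, and the Fourier transform of $\Phi_n$ is a fixed multiple of $e^{-|\zeta|/n}/|\zeta|$. So $k\mapsto\nabla\nu_k$ is a multiple of the Riesz transform composed with convolution by a Poisson kernel, and it is bounded on $L^3$ uniformly in $n$.

The first bound in (2.3) follows from $r^\gamma\le1+r^{-2}$ and Hardy's inequality for $\sqrt g$. The second follows from Sobolev's inequality and $\|\nabla g\|_{3/2}\le2\|\sqrt g\|_6\|\nabla\sqrt g\|_2$. ∎

### 2.2. Circular means and convolution inequalities

For $\tau\ge0$ and $w\in\mathbb R^3$, let $A_\tau^wg(v)$ be the mean of $g(v+\tau|v-w|e)$ over the unit vectors $e\perp v-w$. We write $\lambda=\sqrt{1+\tau^2}$.

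**Lemma 2.2.** *The following hold, respectively, for $\varphi,g\ge0$, for $g\in W^{1,1}$, and for $u\in H^1$:*

$$\int\lambda^3\varphi(\lambda|v-w|)\,A_\tau^wg\,dv=\int\varphi(|v-w|)\,g\,dv, \tag{2.4}$$

$$|\nabla A_\tau^wg|\le\lambda\,A_\tau^w|\nabla g|, \tag{2.5}$$

$$\int\Phi(\lambda|v-w|)\,\frac{A_\tau^w\big[(u-u(v))^2\big](v)}{|v-w|^2}\,dv\le\tau^2\int\Phi(|v-w|)\,|\nabla u|^2\,dv. \tag{2.6}$$

*Proof.* Take $w=0$. Then $A_\tau g(r\omega)$ is the mean of $g(\lambda r\omega')$ over the $\omega'\in\mathbb S^2$ at angle $\arctan\tau$ from $\omega$. This averaging on $\mathbb S^2$ is self-adjoint and preserves constants, which gives (2.4).

By density, the other two bounds need only be proved for smooth functions. The operator $A_\tau$ commutes with dilations and rotations, hence with $(v\cdot\nabla,\ v\times\nabla)$. The vector $(v\cdot\nabla g,\ v\times\nabla g)$ has length $|v||\nabla g|$, and (2.5) follows.

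Integration along the radii of the circle gives
$$A_\tau\big[(u-u(v))^2\big](v)\le\tau|v|^2\int_0^\tau A_{\tau'}|\nabla u|^2(v)\,d\tau'.$$
Since $\Phi$ is nonincreasing, (2.6) follows by applying (2.4) to each $\tau'$. ∎

Let $Q_\beta^+$ be the gain operator with angular kernel $\beta\ge0$. Its weak form is
$$\int Q_\beta^+(k,g)\,\varphi\,dv=\iiint\Phi\,\beta\,k_*\,g\,\varphi(v')\,d\sigma\,dv_*\,dv .$$
The vector $v'-v_*$ has length $|v-v_*|\cos(\theta/2)$ and makes the angle $\theta/2$ with $v-v_*$. The self-adjointness used above therefore yields

$$Q^+_\beta(k,g)(v)=\int k(w)\int\lambda^3\,\Phi(\lambda|v-w|)\,A_\tau^wg(v)\,d\mu(\theta)\,dw, \tag{2.7}$$

where $\tau=\tan(\theta/2)$ and $d\mu=2\pi\beta\sin\theta\,d\theta$. This is a form of Carleman's representation, and of the change of variables in the cancellation lemma of [3]. Put $\kappa(\beta)=\int\lambda^3d\mu$.

**Proposition 2.3.** *Let $k,g\ge0$. For any nonnegative nonincreasing kinetic factor,*

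$$Q_\beta^+(k,1)\le\kappa(\beta)\,\nu_k,\qquad \|Q^+_\beta(k,g)\|_q\le\kappa(\beta)\|\nu_k\|_\infty\|g\|_q\quad(1\le q\le\infty), \tag{2.8}$$

$$\int Q^+_\beta(k,g)\,g^{q-1}\le\kappa(\beta)\int\nu_k\,g^q\quad(1\le q<\infty). \tag{2.9}$$

*Proof.* The first bound is read off (2.7), and (2.4) gives $\int Q_\beta^+(k,g)\le\kappa(\beta)\int\nu_kg$. Interpolation completes (2.8). For (2.9), combine the same two bounds with Young's inequality in the form
$$Q_\beta^+(k,g)\,g^{q-1}\le\tfrac1qQ_\beta^+(k,g^q)+\big(1-\tfrac1q\big)\,g^q\,Q_\beta^+(k,1).\qquad∎$$

Fix $\theta_0\in(0,\pi/2)$ with $\int_{\theta\le\theta_0}b\,d\sigma\le1/12$. Set $b_0=b\,1_{\theta\le\theta_0}$ and $b_1=b-b_0$, and write accordingly $Q^+=Q_0^++Q_1^+$. Then

$$\kappa(b)\le3,\qquad\kappa(b_0)\le\tfrac14. \tag{2.10}$$

The substitution $\sigma\to-\sigma$ gives

$$Q_1^+(g,k)=Q^+_{\check b_1}(k,g),\qquad \check b_1(\cos\theta)=b_1(-\cos\theta). \tag{2.11}$$

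The kernel $\check b_1$ is supported in $\theta\le\pi-\theta_0$, so $\kappa_1:=\kappa(\check b_1)$ is finite. Proposition 2.3 thus applies to either argument of $Q_1^+$.

## 3. Fisher information of the gain operator

In this section $\Phi=\Phi_n$ with $n$ finite. Let $g>0$ and $T\ge0$ have finite mass and Fisher information, and put $\xi=\nabla\log g$. We define

$$\langle I'(g),T\rangle=\int\big(2\nabla T\cdot\xi-T|\xi|^2\big)\,dv .$$

The integrand is at most $|\nabla T|^2/T$. Hence this quantity is additive in $T$, and

$$-\infty\le\langle I'(g),T\rangle\le I(T). \tag{3.1}$$

### 3.1. Collisions with a rough partner

**Proposition 3.1.** *Let $\beta=b$ or $\beta=\check b_1$. Let $0\le k\in E$, let $g\ge0$ have finite mass and Fisher information, and put $T=Q^+_\beta(k,g)$. Then*

$$I(T)\le C_n\|k\|_1\big(\|g\|_1+I(g)\big). \tag{3.2}$$

*If $g>0$ almost everywhere, then, with $C$ independent of $n$,*

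$$\langle I'(g),T\rangle\le C[k]\,I(g),\qquad-\langle I'(g),\nu_kg\rangle\le C[k]\,I(g). \tag{3.3}$$

*Proof.* For fixed $v$, write (2.7) as $T(v)=\int\tilde g\,dm_v$. Here a tilde denotes the value at a point of the circle, and the positive measure $dm_v$ gathers the integrations in $w$, in $\theta$ and over the circle. On its support, $\lambda\le1/\sin(\theta_0/2)$.

By (2.1) and (2.5),
$$|\nabla T|\le\int\lambda\,\big(n\tilde g+|\widetilde{\nabla g}|\big)\,dm_v .$$
The Cauchy–Schwarz inequality and (2.4) then give (3.2).

For (3.3) we must use a cancellation. In the term where the derivative falls on $\Phi$, write $\tilde g=g+(\tilde g-g)$, with $g=g(v)$. Since $\Phi_n(\lambda r)=\lambda^\gamma\Phi_{\lambda n}(r)$, we obtain
$$\nabla T=g\nabla W+Z,\qquad W=\int\lambda^{3+\gamma}\,(\Phi_{\lambda n}*k)\,d\mu .$$
The bound $r|\Phi'|\le2\Phi$ and (2.5) give
$$|Z|\le\int\Big(\lambda|\widetilde{\nabla g}|+2\big(\sqrt{\tilde g}+\sqrt g\big)\Delta\Big)dm_v,\qquad\Delta=\frac{|\sqrt{\tilde g}-\sqrt g|}{|v-w|}.$$
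With $\xi=\xi(v)$, we have the three inequalities
$$2\lambda|\xi||\widetilde{\nabla g}|\le\tfrac12\tilde g|\xi|^2+2\lambda^2\tilde g|\tilde\xi|^2,$$
$$4|\xi|\sqrt{\tilde g}\,\Delta\le\tfrac12\tilde g|\xi|^2+8\Delta^2,\qquad 4|\xi|\sqrt g\,\Delta\le2g|\xi|^2+2\Delta^2 .$$
The terms in $\tilde g|\xi|^2$ integrate to $T|\xi|^2$. Therefore
$$2\nabla T\cdot\xi-T|\xi|^2\le2\nabla g\cdot\nabla W+\int\big(2\lambda^2\tilde g|\tilde\xi|^2+2g|\xi|^2+10\Delta^2\big)\,dm_v .$$

We integrate in $v$. The three terms of the last integral are estimated by (2.4), by the monotonicity of $\Phi$, and by (2.6) with $u=\sqrt g$. Each contributes at most $C\int\nu_k\,g|\xi|^2\le C[k]I(g)$. By Lemma 2.1,
$$\int|\nabla g||\nabla W|\le\|\nabla g\|_{3/2}\|\nabla W\|_3\le C[k]I(g).$$
This proves the first bound in (3.3). The second follows from Lemma 2.1 and the identity
$$\langle I'(g),\nu_kg\rangle=\int\nu_kg|\xi|^2+2\int\nabla\nu_k\cdot\nabla g .\qquad∎$$

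### 3.2. Collisions between regular particles

The next inequality is due to Imbert, Silvestre and Villani [17]. A proof under the stated hypotheses is given in the Appendix.

**Proposition 3.2.** *If $g>0$ has finite mass and Fisher information, then*
$$\langle I'(g),Q^+(g,g)\rangle\le\langle I'(g),\nu_gg\rangle .$$

### 3.3. A splitting of $Q^+$ into nonnegative parts

We use the regularity of the gain operator in the following form. It is a special case of the estimate of Bouchut and Desvillettes [7] and Lu [19]; see [21, Theorem 3.5].

**Theorem 3.3.** *Consider a gain operator whose kinetic factor is Lipschitz and vanishes at $0$, and whose angular kernel is bounded. If $k\in L^2(\mathbb R^3)$ is supported in a ball of radius $\rho$, then*
$$\|Q^+(k,k)\|_{H^1}\le C\|k\|_2^2 .$$
*The constant depends only on $\rho$, the Lipschitz constant, and the bound on the angular kernel.*

An $H^1$ bound does not by itself control the Fisher information. We therefore also remove the small values of the gain term.

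**Proposition 3.4.** *Let $\Lambda\ge1$ and $\varepsilon>0$. There are locally Lipschitz maps $S,R$ from the nonnegative cone of $L^1\cap L^\infty$ into itself such that*
$$Q_1^+(k,k)=S(k)+R(k),\qquad I(S(k))\le C(\varepsilon,\Lambda)\,\|k\|_1^2,$$
*and $\|R(k)\|_E\le\varepsilon$ whenever $\|k\|_E\le\Lambda$.*

*Proof.* Let $0\le\chi\le1$ be smooth, equal to $1$ on $[\delta,1/\delta]$ and supported in $[\delta/2,2/\delta]$. Let $k_m=\min(k,m)$. Let $U$ be the gain term with kernel $\Phi\chi\min(b_1,m)$, evaluated at $(k_m,k_m)$. Set
$$S=\frac{U^2}{U+\eta},\qquad R=Q_1^+(k,k)-S .$$
These maps are locally Lipschitz, and $0\le S\le U\le Q_1^+(k,k)$. We choose first $\delta$, then $m$, then $\eta$.

**Step 1: the truncations.** Suppose $\|k\|_E\le\Lambda$. The function $\Phi(1-\chi)$ is bounded by the nonincreasing function $r^\gamma1_{r<\delta}+\delta^{|\gamma|}$. By (2.8), inserting $\chi$ changes the gain term by at most $C\Lambda^2(\delta^{\gamma+3/p'}+\delta^{|\gamma|})$ in $E$.

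Truncating $b_1$ changes it by at most $C\Lambda^2\|(b_1-m)_+\|_{L^1(\mathbb S^2)}$. By (2.8) and (2.11), replacing $k$ by $k_m$ in either argument changes it by at most $C\Lambda[k-k_m]$. For finite $p$ we have $\|k-k_m\|_1\le\Lambda^pm^{1-p}$, while $k=k_m$ if $p=\infty$ and $m\ge\Lambda$.

We can thus fix $\delta$ and $m$ so that $\|Q_1^+(k,k)-U\|_E\le\varepsilon/2$.

**Step 2: localization.** Tile $\mathbb R^3$ by unit cubes $K_j$, and let $B_j$ be the concentric balls of radius $2+2/\delta$. On $K_j$, the function $U$ depends only on $k1_{B_j}$. By Theorem 3.3 and the boundedness of $\Phi\chi$,
$$\|U\|_{H^1(K_j)}\le C\int_{B_j}k_m^2\le Cm\int_{B_j}k,\qquad\int_{K_j}\sqrt U\le\Big(\int_{K_j}U\Big)^{1/2}\le C\int_{B_j}k .$$
The constants depend on $\delta$ and $m$, but not on $n$. Summing over $j$ gives
$$\|\nabla U\|_2+\|\sqrt U\|_1\le C(\delta,m)\|k\|_1 .$$

**Step 3: the small values.** We have $U-S=\eta U/(U+\eta)\le\min(\eta,\sqrt{\eta U})$. For $\|k\|_1\le\Lambda$, this tends to zero uniformly in $L^1\cap L^\infty$ as $\eta\to0$. We fix $\eta$ so that $\|U-S\|_E\le\varepsilon/2$. Finally,
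$$\frac{|\nabla S|^2}S=\frac{(U+2\eta)^2}{(U+\eta)^3}|\nabla U|^2\le\frac4\eta|\nabla U|^2 .\qquad∎$$

## 4. Global propagation of $L^p$ bounds

### 4.1. Main result

**Theorem 4.1.** *Assume (1.2) and (1.3). Let $3/(3+\gamma)<p\le\infty$ and $0\le f_0\in E=L^1\cap L^p$.*

*(i) Equation (1.1) has a nonnegative, mass-preserving solution $f\in C^1([0,\infty);E)$ with datum $f_0$. For every $T>0$,*
$$\sup_{0\le t\le T}\big(\|f(t)\|_p+\|\nu_{f(t)}\|_\infty\big)\le C,$$
*where $C$ depends only on $\gamma,b,p,T$ and an upper bound for $\|f_0\|_E$.*

*(ii) Let $0\le\tilde f\in C([0,T];L^1)$ satisfy $\int_0^T\!\int\tilde f\nu_{\tilde f}<\infty$ and solve (1.1) in time-integrated form. Then*
$$\|\tilde f(t)-f(t)\|_1\le\|\tilde f(0)-f_0\|_1\exp\Big(2\int_0^t\|\nu_f\|_\infty\Big).$$
*In particular, $f$ is the only such solution with datum $f_0$.*

*(iii) If the derivatives of $f_0$ up to some order belong to $E$, the same is true of $f(t)$ for all $t$.*

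**Remark.** Singularities persist too. Apply (4.5) below to $f$ and to a translate of $f$. Gronwall's lemma, run backwards in time, gives
$$\|f(t,\cdot+z)-f(t)\|_1\ge e^{-4\int_0^t\|\nu_f\|_\infty}\,\|f_0(\cdot+z)-f_0\|_1 .$$
So if $f_0\notin BV$, then $I(f(t))=\infty$ for every $t$.

### 4.2. The two-component system

For finite $n$ the kinetic factor is bounded. A nonnegative datum in $L^1\cap L^\infty$ then has a global nonnegative solution which preserves mass [4]. By (2.8), this solution belongs to $C^1([0,\infty);L^1\cap L^\infty)$.

**Lemma 4.2.** *Let $f$ be such a solution. Let $(S,R)$ be either a pair from Proposition 3.4, or the trivial pair $S=0$, $R(k)=Q_1^+(k,k)$. Suppose that $f(t_0)=g_0+h_0$ with $h_0\ge0$, $g_0>0$ and $I(g_0)<\infty$.*

*Then $f=g+h$ on $[t_0,\infty)$, where $h\ge0$ and $g>0$ take these initial values, are $C^1$ with values in $L^1\cap L^\infty$, and $I(g)$ is locally bounded. Moreover,*

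$$\|h(t)\|_q\le\|h_0\|_q+\int_{t_0}^t\|R(h)\|_q\qquad(1\le q\le\infty), \tag{4.1}$$

$$\frac d{dt}\|h\|_1\le-\frac34\int\nu_fh+\|R(h)\|_1, \tag{4.2}$$

$$I(g(t))\le I(g_0)+\int_{t_0}^t\Big(C[h]\,I(g)+I(S(h))\Big). \tag{4.3}$$

*Proof.* **Step 1: construction.** A fixed point in Duhamel's formula gives a local nonnegative solution of
$$\partial_th+\nu_fh=Q_0^+(f,h)+R(h),\qquad h(t_0)=h_0 .$$
The difference $g=f-h$ satisfies

$$\partial_tg+\nu_fg=\Sigma,\qquad\Sigma=Q^+(f,g)+Q_1^+(g,h)+S(h). \tag{4.4}$$

With $f$ and $h$ given, this is a linear equation for $g$ with bounded operators on $L^1$. Its unique solution is the increasing limit of the Duhamel iterates $g^j$, starting from $g^0=0$. In particular $g\ge g_0\exp(-\int_{t_0}^t\nu_f)>0$. Hence $h\le f$, and $h$ is global.

Let $N(g)=\|g\|_1+I(g)$. The function $\nu_f$ is bounded in $W^{1,\infty}$ by a constant depending on $n$. On a bounded time interval, the convexity of $I$, estimate (3.2) and Proposition 3.4 therefore give
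$$N(g^{j+1}(t))\le C_n+C_n\int_{t_0}^tN(g^j).$$
By induction and lower semicontinuity, $I(g)$ is locally bounded. By (3.2), so is $I(\Sigma)$.

**Step 2: the rough part.** For finite $q$, (2.9) and (2.10) give
$$\frac1q\frac d{dt}\int h^q\le-\frac34\int\nu_fh^q+\int R(h)\,h^{q-1}.$$
This proves (4.1) and (4.2), the case $q=\infty$ following by a limit. No upper bound on $\nu_f$ enters these estimates.

**Step 3: the regular part.** Bounded integrable functions with finite Fisher information belong to $H^1$. So $g$ is locally Lipschitz in time with values in $H^1\cap L^\infty$. For $\eta>0$ and $\xi_\eta=\nabla g/(g+\eta)$, the chain rule gives
$$\Big[\int\frac{|\nabla g|^2}{g+\eta}\Big]_{t_0}^t=\int_{t_0}^t\!\!\int\big(2\nabla\partial_tg\cdot\xi_\eta-\partial_tg\,|\xi_\eta|^2\big).$$

Insert (4.4) and let $\eta\to0$. The integrand coming from $\Sigma$ is bounded above by $|\nabla\Sigma|^2/\Sigma$, so Fatou's lemma applies to it. The integrand coming from $\nu_fg$ is dominated by $C_n(|\nabla g|+g|\xi|^2)$. We obtain
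$$I(g(t))\le I(g_0)+\int_{t_0}^t\big(\langle I'(g),\Sigma\rangle-\langle I'(g),\nu_fg\rangle\big).$$
Now expand
$$\Sigma-\nu_fg=\big\{Q^+(g,g)-\nu_gg\big\}+\big\{Q^+(h,g)+Q_1^+(g,h)-\nu_hg\big\}+S(h).$$
The first group contributes at most $0$, by Proposition 3.2. The second contributes at most $C[h]I(g)$, by Proposition 3.1 and (2.11). The last term contributes at most $I(S(h))$, by (3.1). ∎

### 4.3. Proof of Theorem 4.1

Let $G$ be the standard Gaussian density. Let $f_n$ be the solution with kinetic factor $\Phi_n$ and datum $h_0+g_0$, where
$$h_0=\min(f_0,n),\qquad g_0=G/n .$$
Fix $T>0$. Apply Lemma 4.2 with the pair of Proposition 3.4 for $\Lambda=\|f_0\|_E+2$ and $\varepsilon=1/T$.

By (4.1) and continuity, $\|h\|_E\le\Lambda-1$ on $[0,T]$. Then (4.3) and Gronwall's lemma bound $I(g)$ on $[0,T]$, independently of $n$. Lemma 2.1 gives
$$\|\Phi_n*f_n\|_\infty\le C[h]+\|g\|_1+I(g)\le C(T,\Lambda).$$
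By (2.8) and Gronwall's lemma, $\|f_n\|_p$ is bounded on $[0,T]$ in terms of $T$ and $\Lambda$.

From now on $Q$ and $\nu$ refer to the singular kernel, and $Q_n$ to the kernel $\Phi_n b$. By (2.2) and (2.8), $Q$ is a bounded bilinear map on $E$. So (1.1) has a maximal solution $f\in C^1([0,T^*);E)$, whose norm is unbounded if $T^*<\infty$. For functions of either sign we also have

$$\|Q(k,w)\|_1,\ \|Q(w,k)\|_1\le2\|\nu_{|k|}\|_\infty\|w\|_1. \tag{4.5}$$

The difference $w=f_n-f$ satisfies
$$\partial_tw=Q(f_n,w)+Q(w,f)+(Q_n-Q)(f_n,f_n).$$
The last term tends to zero in $L^1$, locally uniformly in time, because $\Phi_n\to\Phi$ in $L^{p'}+L^\infty$. Hence $f_n(t)\to f(t)$ in $L^1$ for all $t<T^*$. So $f$ is nonnegative, preserves mass and inherits the bounds on $f_n$. Thus $T^*=\infty$, which proves (i).

For (ii), put $w=\tilde f-f$, so that $\partial_tw=Q(\tilde f,w)+Q(w,f)$. All gain and loss terms are integrable in $(t,v)$. Moreover,
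$$\int Q(\tilde f,w)\operatorname{sgn}w\le\int\big(Q^+(\tilde f,|w|)-\nu_{\tilde f}|w|\big)=0 .$$
We conclude by (4.5) and Gronwall's lemma.

For (iii), let $E^m$ be the space of functions whose derivatives up to order $m$ lie in $E$. Since $Q$ commutes with translations, it obeys the Leibniz rule. It is therefore bounded on $E^m$, and
$$\|Q(f,f)\|_{E^m}\le C\|f\|_{E^{m-1}}\|f\|_{E^m}\qquad(m\ge1).$$
Induction on $m$ finishes the proof. ∎

## 5. Uniform bounds and decay of the rough part

In the last two sections $f_0$ has unit mass. We write $M_s(f)=\int f\langle v\rangle^s\,dv$.

### 5.1. Moments

We need moment bounds which do not grow in time. We obtain them from Povzner's method [22], with a weight that depends on the time remaining.

**Proposition 5.1.** *Let $s>2$ and $M_s(f_0)<\infty$. For all large $n$ and all $t\ge0$,*
$$M_s(f_n(t))\le C,\qquad \Phi_n*f_n(t)\ge c\langle v\rangle^\gamma .$$
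*The constants $C,c>0$ depend only on $\gamma,b,s$ and $M_s(f_0)$. The same bounds hold for $f$, which preserves momentum and energy.*

*Proof.* For finite $n$ the kinetic factor is bounded, so $M_s$ remains finite and momentum and energy are preserved. A fixed amount of mass therefore stays in a fixed ball. With (2.1), this gives the lower bound.

For $\rho\ge1$, let
$$\psi_\rho(v)=\Psi(\langle v\rangle),\qquad\Psi(x)=\frac{x^{s+4}}{\rho^4+x^4}.$$
Uniformly in $\rho$, we have $|\nabla^2\psi_\rho|\le C\psi_\rho/\langle v\rangle^2$. We also have $\Psi(yx)\le\omega(y)\Psi(x)$, where $\omega(y)=\max(y^s,y^{s+4})$. For $|v_*|\le|v|$, put
$$J=\Phi_n(|v-v_*|)\int b\,\big[\psi_\rho(v')+\psi_\rho(v'_*)-\psi_\rho(v)-\psi_\rho(v_*)\big]\,d\sigma .$$

Taylor expansion about $(v+v_*)/2$ gives, since $\gamma\ge-2$,
$$|J|\le C|v-v_*|^{2+\gamma}\langle v\rangle^{-2}\psi_\rho(v)\le C\langle v\rangle^\gamma\psi_\rho(v).$$

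Suppose next that $|v_*|\le\eta|v|$ and $|v|\ge1/\eta$. Then
$$\langle v'\rangle\le\big(\cos\tfrac\theta2+3\eta\big)\langle v\rangle,\qquad\langle v'_*\rangle\le\big(\sin\tfrac\theta2+3\eta\big)\langle v\rangle .$$
Because $s>2$, we have $\int b\,(\cos^s\frac\theta2+\sin^s\frac\theta2)\,d\sigma<1$. For a small fixed $\eta$, it follows that $J\le-c\langle v\rangle^\gamma\psi_\rho(v)$ in this region.

The mass of $\{|v_*|>\eta|v|\}$ is $O(|v|^{-2})$. On bounded sets, $\psi_\rho\le C\rho^{-4}$. Consequently,
$$\int Q_n(f_n,f_n)\psi_\rho=\iint_{|v_*|\le|v|}f_nf_{n*}\,J\le-c_1\int f_n\langle v\rangle^\gamma\psi_\rho+C\rho^{-4}.$$

Fix $T$ and take $\rho(t)=\big(1+\frac{c_1|\gamma|}4(T-t)\big)^{1/|\gamma|}$. Then
$$\partial_t\psi_{\rho(t)}=c_1\rho^\gamma\frac{\rho^4}{\rho^4+\langle v\rangle^4}\,\psi_\rho\le c_1\langle v\rangle^\gamma\psi_\rho .$$
Integrating in time, we find
$$\tfrac12M_s(f_n(T))\le M_s(f_n(0))+C\int_0^T\rho^{-4}dt .$$
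The right-hand side is bounded independently of $T$. The assertions about $f$ follow from the convergence $f_n\to f$ in $L^1$ and from $s>2$. ∎

### 5.2. The decomposition theorem

**Theorem 5.2.** *In the setting of Theorem 4.1, suppose that $M_s(f_0)<\infty$ for some $s>\max(2,|\gamma|/a)$, where $a=1+\gamma p'/3$. Then, for every $t\ge0$, one can write $f(t)=f^S_t+f^R_t$ with both parts nonnegative and*
$$I(f_t^S)\le C,\qquad\|f^R_t\|_p\le C,\qquad\|f_t^R\|_1\le C(1+t)^{-s/|\gamma|}.$$
*In particular,*
$$\sup_{t\ge0}\big(\|\nu_{f(t)}\|_\infty+\|f(t)\|_{\min(p,3)}\big)\le C .$$
*The constant depends only on $\gamma,b,p,s$ and an upper bound for $\|f_0\|_p+M_s(f_0)$.*

*Proof.* We decompose $f_n$ in two stages. First we transfer particles from $h$ to $g$ until $h$ is small. We then restart the system with the source $S$ switched off.

Let $y=\|h\|_1$, $d=|\gamma|/s<a$ and $\Lambda=\|f_0\|_E+2$. Since $h\le f_n$, Hölder's inequality gives $\int\langle v\rangle^\gamma h\ge y^{1+d}M_s(f_n)^{-d}$. By Proposition 5.1 and (4.2), in both stages,

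$$y'\le-c_2y^{1+d}+\|R(h)\|_1. \tag{5.1}$$

By (2.2) and (2.8), there is a constant $C_1$ such that

$$\|Q_1^+(h,h)\|_q\le C_1y^a\|h\|_q\quad(q=1,p)\qquad\text{whenever }\|h\|_p\le2\Lambda. \tag{5.2}$$

Choose $y_*>0$ so small that
$$C_1y_*^{a-d}\le\frac{c_2}2,\qquad\frac{2C_1y_*^{a-d}}{c_2(a-d)}<\log2 .$$

**First stage.** Put
$$T_*=\frac{2\Lambda}{c_2y_*^{1+d}},\qquad\varepsilon=\min\Big(\frac1{T_*},\ \frac{c_2}2y_*^{1+d}\Big).$$
On $[0,T_*]$, use the decomposition of Section 4.3 with this $\varepsilon$. As there, $\|h\|_E\le\Lambda$ and $I(g)\le C$. By (5.1), $y'\le-c_2y_*^{1+d}/2$ whenever $y\ge y_*$. Hence $y(T_*)\le y_*$.

**Second stage.** From time $T_*$, apply Lemma 4.2 with the trivial pair. As long as $\|h\|_p\le2\Lambda$, estimates (5.1) and (5.2) give $y\le y_*$ and $y'\le-c_2y^{1+d}/2$. Consequently,
$$\int_{T_*}^ty^a\le\frac{2y_*^{a-d}}{c_2(a-d)} .$$
By (4.1), (5.2) and Gronwall's lemma, $\|h\|_p$ never reaches $2\Lambda$. These bounds therefore hold for all $t\ge T_*$. In particular,
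$$y\le C(1+t)^{-1/d},\qquad\int_{T_*}^\infty[h]\,dt\le C .$$
Since $S=0$ in this stage, (4.3) bounds $I(g)$ uniformly in time.

**Passage to the limit.** All the constants are independent of $n$. For fixed $t$, the square roots of the regular parts are bounded in $H^1$. Along a subsequence, the regular parts and $f_n(t)$ converge almost everywhere. Call the first limit $f^S_t$, and put $f_t^R=f(t)-f^S_t$. The three bounds follow by lower semicontinuity, and the last assertion follows from Lemma 2.1. ∎

### 5.3. Uniform bounds for larger exponents

**Theorem 5.3.** *In the setting of Theorem 4.1, let $\gamma>-2$ and $3<p\le\infty$. If $M_s(f_0)<\infty$ for some $s>\max\big(2,\frac{2|\gamma|}{2+\gamma}\big)$, then*
$$\sup_{t\ge0}\|f(t)\|_p<\infty .$$

*Proof.* Put $a_3=1+\gamma/2$. Then $d=|\gamma|/s<a_3<a$, so Theorem 5.2 bounds $f$ in $L^3$. Hence $f^K=(f-K)_+$ has mass at most $CK^{-2}$.

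For $|v|\ge1$, the region $|v_*|\le|v|/2$ contributes at most $CK^{-2}\langle v\rangle^\gamma$ to $\nu_{f^K}(v)$. On the complementary region, $f^K$ has mass at most $C\min(K^{-2},\langle v\rangle^{-s})$. There, and for $|v|\le1$, we apply (2.2) with the exponent $3$ in place of $p$. For $K\ge1$ this gives
$$\nu_{f^K}(v)\le CK^{-2(a_3-d)}\langle v\rangle^\gamma .$$
By Proposition 5.1, we can fix $K$ so that $\kappa_1\nu_{f^K}\le\nu_f/4$ for all $t$ and $v$.

Let $L\ge6K$ and $w=(f-L)_+$. Using $f\le L+w$, together with (2.8), (2.10) and (2.11), we get
$$\begin{aligned}Q^+(f,f)&=Q_0^+(f,f)+Q_1^+\big(f,\min(f,K)\big)+Q_1^+(f,f^K)\\&\le L\nu_f+Q_0^+(f,w)+Q_{\check b_1}^+(f^K,w).\end{aligned}$$
For finite $q\in(1,p]$, inequality (2.9) then yields
$$\frac1q\frac d{dt}\int w^q\le\Big(\frac14+\frac14-1\Big)\int\nu_fw^q\le0 .$$
If $p<\infty$, take $q=p$. If $p=\infty$, take $q=2$ and $L\ge\|f_0\|_\infty$, so that $w$ vanishes identically. ∎

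## 6. Application to the trend to equilibrium

The decomposition makes the orbit compact. With the $H$-theorem, this gives convergence without averaging in time.

**Theorem 6.1.** *Under the hypotheses of Theorem 5.2, suppose that $b>0$ for almost every $\theta<\pi/2$. Let $\mathcal M$ be the Maxwellian with the mass, momentum and energy of $f_0$. Then*
$$\int|f(t)-\mathcal M|\,\langle v\rangle^2\,dv\longrightarrow0\qquad(t\to\infty).$$
*Convergence also holds in $L^q$ for $1\le q<\min(p,3)$, and for $1\le q<p$ under the hypotheses of Theorem 5.3.*

*Proof.* The entropy production is
$$D(f)=\frac14\iiint B\,(f'f'_*-ff_*)\log\frac{f'f'_*}{ff_*}.$$
On bounded time intervals, $f_n$ is bounded above and has a Gaussian lower bound, so it satisfies the $H$-theorem. Its entropy is bounded above initially by the bound in $E$. It is bounded below at all times by the energy bound. Fatou's lemma gives $\int_0^\infty D(f)\,dt<\infty$.

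Let $t_j\to\infty$. There are times $t_j'$ with $|t_j'-t_j|\to0$ and $D(f(t_j'))\to0$. Since $\nu_f$ is uniformly bounded, (4.5) gives $\|f(t_j)-f(t_j')\|_1\to0$.

The functions $f^S_{t'_j}$ are bounded in $W^{1,1}$, the functions $f^R_{t'_j}$ tend to zero in $L^1$, and $M_s(f)$ is bounded. A subsequence of $f(t_j')$ thus converges almost everywhere and in $L^1(\langle v\rangle^2dv)$. By Fatou's lemma, its limit has zero entropy production. It is therefore a Maxwellian [10, Chapter 3], and the conservation laws identify it with $\mathcal M$.

Hence $f(t)\to\mathcal M$ in $L^1$. Interpolation with the uniform bounds of Section 5 gives the stated convergences. ∎

## Appendix: the monotonicity inequality

We prove Proposition 3.2 by the doubling of variables introduced in [15] and used in [17]. Assume that $\int Q^+(g,g)|\xi|^2<\infty$. Otherwise, by (3.2), the left-hand side is $-\infty$. This assumption makes all the integrals below absolutely convergent.

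Let $F=g(v)g(v_*)$, and use the coordinates
$$z=\frac{v+v_*}{\sqrt2},\qquad r\sigma=\frac{v-v_*}{\sqrt2}.$$
Then $F$ is even in $\sigma$. Put $\alpha(r)=\Phi(\sqrt2r)$, so that $r|\dot\alpha|\le2\alpha$. In this Appendix a prime denotes evaluation at $(z,r,\sigma')$. Set
$$PF=\int b(\sigma\cdot\sigma')F'\,d\sigma' .$$
Both marginals of $\alpha PF$ equal $Q^+(g,g)$, and both marginals of $\alpha F$ equal $\nu_gg$. Since $\nabla\log F=(\xi,\xi_*)$, we must show that
$$\mathcal J:=\int_{\mathbb R^6}\Big(2\nabla\big(\alpha(PF-F)\big)\cdot\nabla\log F-\alpha(PF-F)|\nabla\log F|^2\Big)\le0 .$$

Let $\Omega=\sigma\times\nabla_\sigma$. In scalar products we may replace $\nabla$ by $\mathcal D=(\nabla_z,\partial_r,r^{-1}\Omega)$, which commutes with $P$. Write
$$X=\mathcal D\log F=(X_z,X_r,X_\sigma),\qquad dm=b(\sigma\cdot\sigma')\,d\sigma\,d\sigma'\,r^2dr\,dz .$$
The symmetry of $dm$ in $\sigma$ and $\sigma'$ gives
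$$\mathcal J=-\int\alpha F'|X-X'|^2\,dm-\int\dot\alpha\,(F'-F)(X_r'-X_r)\,dm .$$
We discard the $z$ component and put
$$m_b=\int b\sin^2\theta\,d\sigma,\qquad Y=\int_{\mathbb R^6}\alpha F|X_\sigma|^2 .$$

**Angular component.** Since $X_\sigma\perp\sigma$, we have $|X_\sigma-X'_\sigma|^2\ge(\sigma\cdot X_\sigma')^2$. Since $X'_\sigma\perp\sigma'$, we also have
$$\int b(\sigma\cdot\sigma')\,(\sigma\cdot X'_\sigma)^2\,d\sigma=\frac{m_b}2|X_\sigma'|^2 .$$
This component therefore contributes at most $-m_bY/2$.

**Radial component.** In the quadratic term, replace $F'$ by $(F+F')/2$ using symmetry, and complete the square. The contribution is at most

$$\int\frac{\dot\alpha^2}{2\alpha}\frac{(F-F')^2}{F+F'}\,dm\le\int\frac{4\alpha}{r^2}\big(\sqrt F-\sqrt{F'}\big)^2dm. \tag{A.1}$$

For even $\ell$, the Legendre polynomial $P_\ell(\cos\theta)$ is a convex combination $\sum_jc_j\cos j\theta$ over even integers $j$. Expanding at $\theta=0$ shows that $\sum_jc_jj^2=\ell(\ell+1)/2$. For even $j$ we have $1-\cos j\theta\le\frac{j^2}2\sin^2\theta$. Hence
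$$1-P_\ell(\cos\theta)\le\frac{\ell(\ell+1)}4\sin^2\theta .$$
Expansion in spherical harmonics now gives, for even $u\in H^1(\mathbb S^2)$,
$$\iint b(\sigma\cdot\sigma')\,(u-u')^2\,d\sigma\,d\sigma'\le\frac{m_b}2\int|\Omega u|^2\,d\sigma .$$
With $u=\sqrt F$, the right-hand side of (A.1) is at most $m_bY/2$. Adding the two components gives $\mathcal J\le0$. ∎
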